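\documentclass[11pt,twoside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{microtype,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\ch{char}
\DeclareMathOperator\tr{tr}
\newcommand\FF{\mathbb{F}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\HH{\mathcal{H}}
\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\TD{{}^3D_4(2)}
\defaultenum{\rm (i)}{\rm (a)}{i.}{A.}

\begin{document}

\title{Axial algebras of Monster type and generalised hexagons}
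\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Primitive axial algebras of Jordan type $\eta\neq\frac12$ are quotients of Matsuo algebras of $3$-transposition groups. We prove the corresponding theorem for the fusion rules of the Monster, for the algebras whose dihedral subalgebras are spanned by axes, with types $2A$, $2B$, $3C$ and $4B$. These algebras are governed by a geometry that generalises Fischer spaces, and they are finite-dimensional when finitely generated. If the Miyamoto group has no nontrivial normal $2$-subgroup, they are built from Matsuo algebras and exactly three exceptional algebras, of dimensions $21$, $63$ and $819$, with groups $L_3(2)$, $U_3(3)$ and $\TD$. The last one has a simple positive definite quotient of dimension $793$ that does not occur in the Griess algebra.
\end{abstract}
\bigskip

Axial algebras were introduced in the hope that fusion rules would determine groups. The model result is the theorem of Hall, Rehren and Shpectorov \cite{hrs}: a primitive axial algebra of Jordan type $\eta\ne\frac12$ is a quotient of the Matsuo algebra \cite{matsuo} of a $3$-transposition group, and every $3$-transposition group has such an algebra. At $\eta=\frac12$ Jordan algebras appear as well, and De Medts and Rehren \cite{dmr} studied where the two classes meet.

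The case that motivated the subject is the next one. The Griess algebra of the Monster is generated by idempotents with the fusion rules $\Phi(\al,\bt)$ of Table~\ref{tbl-monster}, for $(\al,\bt)=(\frac14,\frac1{32})$. For these rules, the classification results known to us concern algebras with two generators \cite{sakuma,ipss,mm}, small configurations of three generators \cite{kms}, or a group prescribed in advance, as in \cite{is}. See \cite{ms,gs} for surveys.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccc}
$\star$ & $1$ & $0$ & $\al$ & $\bt$\\ \hline
$1$ & $\{1\}$ & $\emptyset$ & $\{\al\}$ & $\{\bt\}$\\
$0$ & & $\{0\}$ & $\{\al\}$ & $\{\bt\}$\\
$\al$ & & & $\{1,0\}$ & $\{\bt\}$\\
$\bt$ & & & & $\{1,0,\al\}$
\end{tabular}
\caption{Monster fusion rules $\Phi(\al,\bt)$}
\label{tbl-monster}
\end{table}

Two distinct axes of the Griess algebra generate one of the eight Norton--Sakuma algebras. For four of these, namely $2A$, $2B$, $3C$ and $4B$, the standard basis consists of axes. We call an algebra with a generating set of axes $X$ {\em locally spanned} if any two elements of $X$ generate one of these four algebras, with its basis inside $X$ (Definition~\ref{def:ls}). As in a Matsuo algebra, the product of two axes is then a combination of nearby axes. The four algebras exist whenever $\bt=\al^2/2$ \cite{rehren}, which includes the values of the Monster.

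We determine the structure of these algebras with no assumption on the number of generators, the dimension or the existence of a bilinear form. Below, $O_2(G)$ is the largest normal $2$-subgroup of $G$, and infinite direct products are restricted.

\begin{introthm}[Theorems~\ref{thm:nec}, \ref{thm:suff}, \ref{thm:class}, \ref{thm:fd}]
Let $\FF$ be a field with $\ch(\FF)\ne2$, and let $\al\in\FF$ and $\bt=\al^2/2$ be such that $1,0,\al,\bt$ are distinct. Let $(A,X)$ be a locally spanned $\Phi(\al,\bt)$-axial algebra with Miyamoto group $G$.
\begin{compactenum}
\item The set $X$ is a Fischer complex (Definition~\ref{def:complex}), and $A$ is a quotient of an explicit algebra $M(X)$ with basis $X$. Conversely, $M(X)$ is a locally spanned $\Phi(\al,\bt)$-axial algebra for every Fischer complex $X$.
\item The group $G$ is locally finite, and $G/O_2(G)$ is a direct product of a $3$-transposition group and copies of $L_3(2)$, $U_3(3)$ and $\TD$. If $A$ is finitely generated, then it is finite-dimensional.
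\item If $O_2(G)=1$, then $M(X)$ is a direct sum in which each summand is
\begin{compactenum}
\item either a Matsuo algebra with parameter $\al$ or $\bt$,
\item or the algebra of dimension $21$, $63$ or $819$ on the generalised hexagon of long root involutions of $L_3(2)$, $U_3(3)$ or $\TD$, respectively.
\end{compactenum}
\end{compactenum}
\end{introthm}

The hypothesis in (iii) plays the role of the condition on soluble normal subgroups in Fischer's theorem \cite{fischer}. Without it there are further examples (Example~\ref{ex:red}). These are covered by (i) and (ii), but we do not list them individually.

For $\al=\frac14$, the $21$-dimensional algebra is one of the Majorana representations of $L_3(2)$ found by Ivanov and Shpectorov \cite{is}. The other two exceptional families appear to be new. At $\al=\frac14$ the algebra of $\TD$ acquires a $26$-dimensional radical, which as a module is the trace zero part of the Albert algebra. The quotient is simple and positive definite, and it is not a subalgebra of the Griess algebra generated by $2A$-axes (Theorem~\ref{thm:793}).

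The closest work in group theory is Timmesfeld's classification of finite groups generated by $\{3,4\}^+$-transpositions \cite{timm}, which produces all Chevalley and Steinberg groups over $\FF_2$. We borrow the language of root involutions, but we cannot use that classification: our groups need not be finite, and the product of the involutions of two axes in a $2A$ subalgebra need not be the involution of the third. We argue geometrically instead. The list of exceptions terminates because of Hurwitz's theorem on composition algebras.

Section~\ref{sec:geo} introduces Fischer complexes. Section~\ref{sec:alg} derives their axioms from the fusion rules, and Section~\ref{sec:con} proves the converse. Section~\ref{sec:hex} describes the three exceptional algebras, and Section~\ref{sec:class} contains the classification.

\section{Fischer spaces, Fischer complexes and generalised hexagons}\label{sec:geo}

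A {\em partial triple system} is a set of points with a family of $3$-subsets, called lines, any two of which share at most one point. If distinct points $x,y$ lie on a line, we call them {\em collinear} or {\em neighbours}, write $x\sim y$, and denote the third point by $x\wedge y$. A {\em subspace} is a subset closed under $\wedge$. Connectedness refers to the graph $\sim$, and a point is {\em isolated} if it has no neighbours.

Let $\sigma_x$ be the permutation that sends each neighbour $y$ of $x$ to $x\wedge y$ and fixes all other points. The system is a {\em Fischer space} if every $\sigma_x$ is an automorphism. Equivalently, any two intersecting lines generate either the dual affine plane of order $2$ or the affine plane of order $3$; see \cite[Section~18]{asch}. The $\sigma_x$ then generate a $3$-transposition group. We will use the theorem of Cuypers and Hall \cite{ch} that {\em every $3$-transposition group is locally finite}. It implies that finitely generated Fischer spaces are finite.

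\begin{lemma}\label{lem:fs}
Let $B$ be a connected Fischer space containing a line.
\begin{compactenum}
\item A point is collinear with $0$, $2$ or $3$ points of any line, and $3$ occurs only inside an affine plane.
\item Two distinct noncollinear points have a common neighbour, and so lie in a dual affine plane. The lines through any one point generate $B$.
\item The map $x\mapsto\sigma_x$ is injective.
\end{compactenum}
\end{lemma}
\begin{proof}
Part (i) is visible in the two planes. If $a\sim b\sim c\sim d$ were a shortest path, then $b\wedge c$ would be collinear with $a$ and $d$ by (i); so the diameter is at most $2$. If $e\sim b\sim f$ with $f\ne e$ and $f\not\sim e$, then $e\sim b\wedge f$, so $f$ lies in the subspace generated by the neighbours of $e$. Finally, $x=y\wedge y^{\sigma_x}$ for any $y$ moved by $\sigma_x$.
\end{proof}

\begin{definition}
A {\em reflection system} is a partial triple system $X$ with an automorphism $\tau_a\colon x\mapsto x^a$ for each point $a$, subject to two conditions. First, $\tau_a^2=1$, $a^a=a$ and $\tau_{b^a}=\tau_a\tau_b\tau_a$. Second, any two points $a,b$ are related in one of the following mutually exclusive ways, the first of which holds whenever $a\sim b$:
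\begin{compactenum}
\item they {\em commute}: $a^b=a$ and $b^a=b$;
\item they are {\em special}: they have a common neighbour $c$, their {\em centre}, with $a^b=a\wedge c$ and $b^a=b\wedge c$;
\item they are {\em opposite}: $a\ne b$ and $a^b=b^a$.
\end{compactenum}
Distinct commuting points that are not collinear are called {\em orthogonal}. We put $G(X)=\la\tau_a\mid a\in X\ra$ and write $x^{ab}$ for $(x^a)^b$.
\end{definition}

If $a,b$ are opposite and $w=a^b$, then each of $\tau_a,\tau_b,\tau_w$ interchanges the other two points. So the three points are pairwise opposite and lie in one $G(X)$-orbit. It follows that noncommuting points $a,b$ are special exactly when $a\sim a^b$, and then their centre is $a\wedge a^b$. It also follows that
\begin{equation}\label{eq:inj}
\text{if $x$ is opposite to $a$ and $x^a=x^b$, then $a=b$.}
\end{equation}

The points commuting with a given point form a subspace. Hence a set of pairwise commuting points generates a subspace of pairwise commuting points. A {\em block} is a maximal connected subspace that contains a line and consists of pairwise commuting points. Every line lies in a block.

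\begin{definition}\label{def:complex}
A {\em Fischer complex} is a reflection system in which every block $B$ is a Fischer space, and every point $x\notin B$ satisfies one of the following:
\begin{compactenum}[\rm (a)]
\item $x$ is orthogonal to all points of $B$;
\item $x$ has exactly one neighbour $e$ in $B$, called its {\em gate}, and $\tau_x$ induces $\sigma_e$ on $B$;
\item $x$ is {\em far} from $B$, meaning that each line of $B$ has one point special to $x$ and two points opposite to $x$.
\end{compactenum}
A block is {\em narrow} if some point is far from it.
\end{definition}

In case (b), the point $x$ is special, with centre $e$, to the neighbours of $e$ in $B$. It is orthogonal to the remaining points of $B\setminus\{e\}$.

\begin{lemma}\label{lem:basic}
Let $X$ be a Fischer complex, and let $\{a,b,c\}$ be a line in a block $B$.
\begin{compactenum}
\item Two blocks share at most one point. Two neighbours of a point $e$ that lie in different blocks through $e$ are special with centre $e$.
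\item If $x$ is far from $B$, then $x^{ab}=x^c$.
\item If $B$ contains no affine plane, then $\tau_a\tau_b=\tau_c$. This holds in particular if $B$ is narrow.
\item A point on a line is orthogonal to all points outside its connected component.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) Let $B'\ne B$ be a block and $e\in B\cap B'$. By Lemma~\ref{lem:fs}(ii), $e$ has a neighbour $x\in B'\setminus B$. Then $\tau_x$ moves every neighbour of $e$ in $B$, so none of these lies in $B'$. A second point $f\in B\cap B'$ would therefore be noncollinear with $e$. A common neighbour of $e$ and $f$ in $B$ would lie outside $B'$ and have two neighbours in $B'$, which is impossible. The second statement now follows from (b).

(ii) The involutions $\tau_a,\tau_b,\tau_c$ commute, so the claim is symmetric in $a,b,c$. Assume that $a$ is special to $x$, with centre $e$. Then $e\notin B$, since $x$ has no neighbour in $B$, and so $e^b=e\wedge a$. The lines
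\[ \{a,b,c\}^x=\{a\wedge e,x^b,x^c\}\quad\text{and}\quad\{e,x,x^a\}^b=\{a\wedge e,x^b,x^{ab}\} \]
share two points, so they are equal.

(iii) If $x$ has gate $e$ in $B$, then an even number of $a,b,c$ are collinear with $e$. Their involutions interchange $x$ and $x\wedge e$, and the others fix both points. Together with (ii), this shows that $\tau_a\tau_b\tau_c$ fixes every point. No subset of an affine plane meets each line exactly once, so narrow blocks contain no affine plane.

(iv) Special points have a common neighbour. If $x$ is opposite to a point of $B$, then $x$ is far from $B$ and hence special to another point of $B$.
\end{proof}

A Fischer space $\Gamma$ gives a Fischer complex in two ways. We can keep its lines and put $\tau_a=1$, or we can discard its lines and put $\tau_a=\sigma_a$. Conversely, the isolated points of a Fischer complex form a Fischer space, whose lines are the triples $\{a,b,a^b\}$ with $a,b$ opposite.

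A {\em generalised hexagon} is a point-line geometry whose incidence graph has diameter $6$, girth $12$ and no vertices of valency $1$. It has {\em order $(2,t)$} if each line has three points and each point is on $t+1$ lines.

\begin{example}\label{ex:hex}
Let $G$ be $L_3(2)$, $U_3(3)=G_2(2)'$ or $\TD$, and let $t$ be $1$, $2$ or $8$, respectively. The long root involutions of $G$, with lines $\{a,b,ab\}$ for distinct commuting $a,b$, form a generalised hexagon $\HH_t$ of order $(2,t)$. It has $21$, $63$ or $819$ points. Two points at distance $2$ generate a dihedral group of order $8$ whose central involution is their common neighbour, and two points at distance $3$ generate a dihedral group of order $6$; see \cite{timm,cohen}.

With $\tau_a$ acting by conjugation, $\HH_t$ is thus a reflection system in which points at distance $1$, $2$, $3$ are collinear, special and opposite, respectively. Any generalised hexagon that is a reflection system with this property is a Fischer complex. Indeed, its blocks are its lines, and each line has a unique point nearest to $x$, at distance at most $2$.
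\end{example}

\begin{example}\label{ex:red}
The following complexes have $O_2(G(X))\neq1$. In both, the axioms can be read off from the description.
\begin{compactenum}
\item Take two or more connected Fischer spaces, each containing a line, and glue them at one point $e$. For $a\sim e$, let $\tau_a$ act trivially on the space containing $a$ and as $\sigma_e$ on the other spaces. For all other $a$, let $\tau_a=1$.
\item Let $n\ge3$, and let $L$ be a subgroup of the quaternion group $Q_8$ containing $-1$. In the group of $n\times n$ monomial matrices over $L$, let $z_{ij}$ negate coordinates $i$ and $j$, and let $r_{ij}(u)$ act on these coordinates by $\left(\begin{smallmatrix}0&u\\u^{-1}&0\end{smallmatrix}\right)$, for $u\in L$. These involutions form a Fischer complex under conjugation, whose lines are the triples $\{x,y,xy\}$ contained in it. One block consists of all $z_{ij}$, and the other blocks are the lines $\{z_{ij},r_{ij}(u),r_{ij}(-u)\}$.
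\end{compactenum}
\end{example}

\section{Locally spanned algebras and fusion rules}\label{sec:alg}

Throughout, $\FF$, $\al$ and $\bt=\al^2/2$ are as in the Main Theorem; note that $\al\ne2$. All algebras are commutative. We write $A^a_\lambda$ for the $\lambda$-eigenspace of $\ad(a)\colon y\mapsto ay$.

An {\em axis} is a nonzero idempotent $a$ such that
\[ A=A^a_1\oplus A^a_0\oplus A^a_\al\oplus A^a_\bt,\qquad A^a_1=\FF a, \]
and the eigenspaces multiply according to Table~\ref{tbl-monster}. Thus our axes are always primitive. We write $\varphi_a(y)a$ for the component of $y$ in $A^a_1$. The {\em Miyamoto involution} $\tau_a$ is the automorphism of $A$ that negates $A^a_\bt$ and fixes the other eigenspaces.

\begin{definition}\label{def:ls}
Let $A$ be generated by a set $X$ of axes. The pair $(A,X)$ is {\em locally spanned} if, for all distinct $a,b\in X$, the subalgebra generated by $a$ and $b$ has a basis contained in $X$ of one of the following forms.
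\begin{compactenum}
\item[$2B$:] $\{a,b\}$, with $ab=0$.
\item[$2A$:] $\{a,b,c\}$, with $xy=\frac\al2(x+y-z)$ whenever $\{x,y,z\}=\{a,b,c\}$.
\item[$3C$:] $\{a,b,c\}$, with $xy=\frac\bt2(x+y-z)$ whenever $\{x,y,z\}=\{a,b,c\}$.
\item[$4B$:] $\{a,a',b,b',c\}$, where $\{a,a',c\}$ and $\{b,b',c\}$ multiply as in $2A$, and $xy=\frac\bt2(x+y-x'-y'+c)$ whenever $\{x,x'\}=\{a,a'\}$ and $\{y,y'\}=\{b,b'\}$.
\end{compactenum}
The {\em Miyamoto group} of $(A,X)$ is $\la\tau_a\mid a\in X\ra$.
\end{definition}

For the rest of this section, let $(A,X)$ be locally spanned. Then $X$ spans $A$, though it may be linearly dependent. In the four cases, $\tau_a$ maps $b$ to $b$, $b$, $c$ and $b'$, respectively. So $X$ is a reflection system whose lines are the bases of type $2A$, and the Miyamoto group is $G(X)$. The four cases correspond to orthogonal, collinear, opposite and special pairs. Moreover, $\varphi_a(b)=0$ for orthogonal points and $\varphi_a(b)=\al/2$ for collinear points.

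\begin{lemma}\label{lem:id}
If $\{a,b,c\}$ is a line, then $x+x^c=x^{ab}+x^{abc}$ for all $x\in X$.
\end{lemma}
\begin{proof}
The involutions $\tau_a,\tau_b,\tau_c$ fix $a,b,c$. So they commute, and their joint eigenspaces are invariant under $\ad(a)$, $\ad(b)$ and $\ad(c)$. Let $W$ be the joint eigenspace on which $\tau_a=-1$ and $\tau_b=\tau_c=1$. As $b\notin W$, we have $W=W_0\oplus W_\al$, where $W_\lambda=W\cap A^b_\lambda$.

Put $u=a+c-\al b\in A^b_0$ and $v=a-c\in A^b_\al$. By the fusion rules, $\ad(u)$ preserves $W_0$ and $W_\al$, while $\ad(v)$ maps each into the other. On $W$ we have $\ad(u)+\ad(v)=2\bt-\al\ad(b)$, which preserves both. Hence $\ad(v)=0$ on $W$, so $c$ acts on $W$ as $\bt$. Since $\tau_c=1$ on $W$, this forces $W=0$.

The same holds with $a$ and $b$ interchanged. Therefore $\tau_a\tau_b$ is trivial on the fixed space of $\tau_c$, which contains $x+x^c$.
\end{proof}

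\begin{lemma}\label{lem:block}
Every block of $X$ is a Fischer space.
\end{lemma}
\begin{proof}
If $a$ lies in the block $B$, then $B$ is contained in the subalgebra $A^a_1\oplus A^a_0\oplus A^a_\al$. By the fusion rules, negating $A^a_\al$ is an automorphism of this subalgebra. It induces $\sigma_a$ on $B$.
\end{proof}

\begin{lemma}\label{lem:pl}
Let $\{a,b,c\}$ be a line, and let $x\in X$ commute with $c$ but not with $a$. Then $x$ is special to $a$ and to $b$, with the same centre $e$. If $x\sim c$, then $e=c$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:id} gives $2x=2x^{ab}$, so $x^a=x^b\ne x$. By \eqref{eq:inj}, both $a$ and $b$ are special to $x$, with centre $e=x\wedge x^a$.

Suppose that $x\sim c$ and $e\ne c$. The point $e$ is collinear with $a$ and $b$, so $e,a,b,c$ lie in a block. The maps $\tau_x$ and $\sigma_e$ agree on $a$ and $b$, hence on $c$. So $\sigma_e$ fixes $c$, and $e$ is orthogonal to $c$. Since $\varphi_c$ is invariant under $\tau_a$ and $\tau_x$,
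\[ \varphi_c(ax)=\tfrac\bt2\,\varphi_c(a-a^x+x-x^a+e)=0, \]
and likewise $\varphi_c(bx)=0$. Now $a+b-\al c\in A^c_0$, and $\varphi_c$ vanishes on $A^c_0A$ by the fusion rules. Hence
\[ 0=\varphi_c\bigl((a+b-\al c)x\bigr)=-\al\varphi_c(x)=-\al^2/2, \]
a contradiction.
\end{proof}

In particular, two neighbours of a point $e$ either commute or are special with centre $e$.

\begin{theorem}\label{thm:nec}
If $(A,X)$ is locally spanned, then $X$ is a Fischer complex.
\end{theorem}
\begin{proof}
Let $B$ be a block and $x\notin B$. Suppose first that $x$ has a neighbour $e\in B$. By Lemma~\ref{lem:pl}, $\tau_x$ stabilises every line through $e$. In either of the two planes, an automorphism stabilising all lines through $e$ is $1$ or $\sigma_e$. By Lemma~\ref{lem:fs}(ii), $\tau_x$ therefore induces $1$ or $\sigma_e$ on $B$. The first option contradicts the maximality of $B$, and $e$ is unique by Lemma~\ref{lem:fs}(iii). So (b) holds.

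Now suppose that $x$ has no neighbour in $B$ and that (a) fails. No line of $B$ contains both a point commuting with $x$ and a point not commuting with $x$. Otherwise the centre $e$ from Lemma~\ref{lem:pl} would have two neighbours in $B$, and so would lie in $B$ by the first paragraph, although $e\sim x$. As $B$ is connected, no point of $B$ commutes with $x$. Let $\{a,b,c\}$ be a line of $B$.

If $a,b,c$ are all opposite to $x$, then $\{x^a,x^b,x^c\}=\{a,b,c\}^x$ is a line. Its images under $\tau_a$ and $\tau_b$ are $\{x,x^{ab},x^{ac}\}$ and $\{x^{ab},x,x^{bc}\}$. This gives $x^a=x^b$, which is false. So at least one of $a,b,c$ is special to $x$.

It remains to exclude that two of them, say $a$ and $b$, are special to $x$. Let $e$ and $f$ be the respective centres. They are neighbours of $x$, so they lie outside $B$, with gates $a$ and $b$. In particular $e^b=e^c=e\wedge a$. So $\tau_b\tau_c$ fixes $e$ and maps the line $\{e,x,x^a\}$ to the line $\{e,y,y^a\}$, where $y=x^{bc}$. By Lemma~\ref{lem:id},
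\begin{equation}\label{eq:sum}
x+x^a=y+y^a.
\end{equation}
Suppose that these two lines are distinct. If $x$ and $y$ are special, then the lines form a basis of type $4B$, contradicting \eqref{eq:sum}. If $x$ and $y$ commute, then the lines generate a plane. Applying $\varphi_x$ to \eqref{eq:sum} then gives $1+\al/2\in\{\al/2,\al\}$, contradicting $\al\ne2$. Hence $y\in\{x,x^a\}$.

If $y=x$, then $x^c=x^b$, so $f$ is also the centre of $x$ and $c$. But $f$ has only one neighbour in $B$. Thus $x^{bc}=x^a$, and $\tau_a$ maps the pair $(x,x^c)$ to $(x^a,x^b)$. Consequently $x^a$ and $x^b$ are collinear or opposite. Both are neighbours of $x$, so they are collinear, and $x,x^a,x^b,e,f$ lie in a block $B'$. The points $a$ and $b$ lie outside $B'$, because they do not commute with $x$. Since $b\sim f$, the involution $\tau_b$ stabilises $B'$. Then $e\wedge a=e^b\in B'$, and so $a\in B'$. This contradiction proves (c).
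\end{proof}

\section{Construction of algebras from Fischer complexes}\label{sec:con}

\begin{definition}
Let $X$ be a Fischer complex. The algebra $M(X)$ has basis $X$, with the following product and symmetric bilinear form.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
 x,y & xy & (x,y)\\ \hline
\text{equal} & x & 1\\
\text{orthogonal} & 0 & 0\\
\text{collinear} & \frac\al2(x+y-x\wedge y) & \al/2\\
\text{opposite} & \frac\bt2(x+y-x^y) & \bt/2\\
\text{special with centre }e & \frac\bt2(x+y-x^y-y^x+e) & \bt/2
\end{array}
\]
\end{definition}

The two complexes attached to a Fischer space $\Gamma$ give the Matsuo algebras $M_\al(\Gamma)$ and $M_\bt(\Gamma)$. By Theorem~\ref{thm:nec}, every locally spanned algebra $(A,X)$ is a quotient of $M(X)$.

\begin{theorem}\label{thm:suff}
Let $X$ be a Fischer complex. Then every $a\in X$ is an axis of $M(X)$ with Miyamoto involution $\tau_a$, the pair $(M(X),X)$ is locally spanned, and $(uv,w)=(u,vw)$ for all $u,v,w\in M(X)$.
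\end{theorem}
\begin{proof}
We work over the ring $\ZZ[\frac12][\al]$, with $\al$ an indeterminate; the result over $\FF$ follows by specialisation. Fix $a\in X$. For $x\in X\setminus\{a\}$, put
\[
u_x=\begin{cases}
x&\text{if $x$ is orthogonal to $a$},\\
x+x\wedge a-\al a&\text{if $x\sim a$},\\
x+x^a-\al e&\text{if $x$ is special to $a$, with centre $e$},\\
x+x^a-\bt a&\text{if $x$ is opposite to $a$}.
\end{cases}
\]
Let $M_1$ be spanned by $a$, let $M_0$ be spanned by the $u_x$, let $M_\al$ be spanned by the $b-c$ for the lines $\{a,b,c\}$, and let $M_\bt$ be spanned by the $x-x^a$. Then $M(X)$ is the direct sum of these four submodules.

From the table, $a$ acts on $M_\lambda$ as $\lambda$, and $(a,M_0+M_\al)=0$. The relation $\bt=\al^2/2$ enters for special $x$, where
\[ a(x+x^a)=\bt(a+e-a\wedge e)=\al\,ae,\qquad (a,x+x^a)=\bt=\al(a,e). \]
The permutation $\tau_a$ preserves the product and the form. It negates $M_\bt$ and fixes the other summands. This gives all fusion rules involving $\bt$, and shows that $M_\bt$ is perpendicular to the other summands.

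Let $\{a,b,c\}$ be a line, lying in the block $B$, and put $v=b-c$. We claim that
\begin{equation}\label{eq:claim}
vu_x\in M_\al\quad\text{and}\quad(v,u_x)=0\qquad\text{for all }x\in X\setminus\{a\}.
\end{equation}
This is clear if $x$ is orthogonal to all of $B$. There are four other cases.

{\em The point $x$ lies in $B$.} The map $\sigma_a$ preserves the product and the form on the span of $B$. It negates $v$ and fixes $u_x$, and its $(-1)$-eigenspace lies in $M_\al$. This gives \eqref{eq:claim}.

{\em The point $x$ has a gate $e\in B$ with $e=a$ or $e\sim a$.} Then $u_x=x+x\wedge e-\al e$. Let $y\in B$. If $y=e$ or $y\sim e$, then $u_x$ is also one of the $0$-eigenvectors attached to $y$ by the formula above. Otherwise $y$ is orthogonal to $x$, $x\wedge e$ and $e$. In both cases $yu_x=0$ and $(y,u_x)=0$.

{\em The point $x$ has a gate $e\in B$ orthogonal to $a$.} Then $u_x=x$, and $e$ is collinear with both or neither of $b,c$. So $(v,x)=0$, and $vx$ is either $0$ or $\frac\bt2(b-c-b\wedge e+c\wedge e)$. The latter lies in $M_\al$, because $\{a,b\wedge e,c\wedge e\}$ is a line.

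{\em The point $x$ is far from $B$.} Then so is $x^a$, and $(v,x+x^a)=0$. We have
\[ b(x+x^a)=\tfrac\bt2(2b+x+x^a-x^b-x^{ab}). \]
This is immediate if $b$ is opposite to $x$. If $b$ is special to $x$ with centre $f$, then it is special to $x^a$ with centre $f^a=f\wedge b$, and the additional terms $f-b\wedge f$ and $f^a-b\wedge f^a$ cancel. The same formula holds for $c$. Since $\{x^b,x^{ab}\}=\{x^c,x^{ac}\}$ by Lemma~\ref{lem:basic}(ii), we get $v(x+x^a)=\bt v$. Furthermore, $va=\al v$ and $(v,a)=0$. If $x$ is special to $a$ with centre $e$, then $e$ has gate $a$ in $B$, so $ve=\bt v$ and $(v,e)=0$. This proves \eqref{eq:claim}.

Thus $M_\al M_0\subseteq M_\al$, and the four summands are mutually perpendicular. So $\ad(a)$ is self-adjoint. As $a\in X$ is arbitrary, the form associates with the product.

Next, let $\{a,x,x'\}$ be any line through $a$. If it lies in $B$, then $v(x-x')$ is fixed by $\sigma_a$, so it lies in $M_1+M_0$. If not, then $x'=x^b=x^c$. In that case $b$ and $c$ both act on $x-x'$ as $\bt$, and $v(x-x')=0$. Hence $M_\al M_\al\subseteq M_1+M_0$.

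Finally, let $u,u'\in M_0$, so that $uu'\in M_1+M_0+M_\al$. We have $(uu',a)=(u,u'a)=0$, and $(uu',w)=(u,u'w)=0$ for all $w\in M_\al$. The form is nondegenerate on $M_\al$: the Gram matrix of finitely many vectors $b-c$, taken from different lines, becomes twice the identity at $\al=0$. Therefore $uu'\in M_0$.

So $a$ is an axis. A subalgebra is invariant under the Miyamoto involutions of the axes it contains, so the table shows that two points generate an algebra as in Definition~\ref{def:ls}.
\end{proof}

\section{The algebras of the hexagons $\HH_1$, $\HH_2$ and $\HH_8$}\label{sec:hex}

By Example~\ref{ex:hex} and Theorem~\ref{thm:suff}, the algebras $M(\HH_t)$ are $\Phi(\al,\al^2/2)$-axial for every admissible $\FF$ and $\al$. Their Miyamoto groups are $L_3(2)$, $U_3(3)$ and $\TD$.

\begin{theorem}\label{thm:793}
The radical of the form is the unique maximal ideal of $M(\HH_t)$. If $\FF=\RR$ and $(\al,\bt)=(\frac14,\frac1{32})$, then the following hold.
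\begin{compactenum}
\item The algebras $M(\HH_1)$ and $M(\HH_2)$ are simple and positive definite.
\item The algebra $M(\HH_8)$ is positive semidefinite, with a radical of dimension $26$. Its simple quotient has dimension $793$, and has no embedding in the Griess algebra that maps the points of $\HH_8$ to $2A$-axes.
\end{compactenum}
\end{theorem}
\begin{proof}
The radical is a proper ideal. An ideal not contained in it has an element $y$ with $\varphi_a(y)=(a,y)\neq0$ for some point $a$. Ideals are invariant under polynomials in $\ad(x)$, for $x\in\HH_t$. So this ideal contains $a$ and is invariant under the Miyamoto group, which is transitive on points. Hence it is the whole algebra.

Now let $\al=\frac14$. Let $C$ be the adjacency matrix of the collinearity graph, $N$ the point-line incidence matrix and $J$ the all-one matrix. Then $NN^{\mathsf T}=C+(t+1)I$, and the Gram matrix of the form is
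\[ I+\tfrac18C+\tfrac1{64}(J-I-C)=\tfrac7{64}\bigl(NN^{\mathsf T}+(8-t)I\bigr)+\tfrac1{64}J. \]
This proves (i). For $t=8$, the matrix is positive semidefinite, and its kernel is the $(-9)$-eigenspace of $C$. The eigenvalues of $C$ are $18,5,-3,-9$, with multiplicities $1,324,468,26$; see \cite{bcn}.

Let $z$ be the sum of the $819$ points in the simple quotient. Then $(z,a)=1+\frac{18}8+\frac{800}{64}=\frac{63}4$ for every point $a$. So $z$ is perpendicular to the $\al$- and $\bt$-eigenspaces of $a$, which are spanned by differences of points. It follows that $za=\frac{63}4a$. Thus $\frac4{63}z$ is the identity element, and its squared length is $\frac4{63}\cdot819=52$.

An embedding as in (ii) would be an isometry when the $2A$-axes are given length $1$, because $(a,y)=\varphi_a(y)$ in both algebras. With this normalisation, the identity of the Griess algebra has squared length $48$, the ratio of the central charges $24$ and $\frac12$; see \cite{ivanov}. Any idempotent $e$ in it satisfies $(e,e)+(1-e,1-e)=48$, so none has squared length $52$.
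\end{proof}

\begin{remark}
\begin{compactenum}
\item The points of $\HH_8$ can be realised as primitive idempotents spanning the real Albert algebra, in such a way that each line sums to the identity \cite{cohen,eg}. For $y$ of trace zero, the vector $\sum_p\tr(py)\,p\in M(\HH_8)$ lies in the kernel of $N^{\mathsf T}$. This identifies the radical in (ii), as a module, with the trace zero part of the Albert algebra.
\item We do not know whether the algebras of dimensions $63$ and $793$ satisfy Norton's inequality, which is among the axioms of a Majorana algebra \cite{ivanov}.
\end{compactenum}
\end{remark}

\section{Classification of locally spanned algebras}\label{sec:class}

Let $X$ be a Fischer complex and $G=G(X)$. Write $X_0$ for the set of points that have no opposite point. A point of $X_0$ is far from no block, so its involution stabilises every block. A block that is not narrow lies in $X_0$ and is stabilised by $G$.

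\subsection{Thick lines}

A {\em branch point} is a point that lies in more than one block. A line is {\em thick} if all its points are branch points. For a point $e$ of a block $B$, let $N_B(e)$ be the set of neighbours of $e$ outside $B$.

\begin{lemma}\label{lem:thick}
Let $\{e,f,g\}$ be a line of a block $B$, where $e$ and $f$ are branch points.
\begin{compactenum}
\item Every $x\in N_B(e)$ is opposite to every $y\in N_B(f)$. Moreover, $x^y\in N_B(g)$ and $(x\wedge e)^y=x^y\wedge g$.
\item The line is thick, and every block other than $B$ that meets it is narrow.
\item No point of $B$ is collinear with all of $e,f,g$.
\end{compactenum}
\end{lemma}
\begin{proof}
Let $B'$ be the block containing $f$ and $y$. The point $x$ is special to $f$, with centre $e\notin B'$. So $x$ neither lies in $B'$ nor has a gate in $B'$. Hence $x$ is far from $B'$, and it is opposite to $y$. Since $\tau_x$ induces $\sigma_e$ on $B$, we have $x^y=y^x\in N_B(g)$. Applying $\tau_y$ to the line $\{e,x,x\wedge e\}$ completes the proof of (i). Part (ii) follows by symmetry.

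Put $w=x^y$. Using (i) twice gives $(x\wedge e)^{y\wedge f}=w$. If $b\in B$ were collinear with $e$, $f$ and $g$, then applying $\tau_b$ to $x^y=w$ would give $(x\wedge e)^{y\wedge f}=w\wedge g$ instead.
\end{proof}

We call a connected component of $X$ {\em hexagonal} if all its points are branch points. By Lemma~\ref{lem:thick}, all its blocks are narrow and it is disjoint from $X_0$.

\begin{lemma}\label{lem:deep}
A line disjoint from $X_0$ lies in a hexagonal component.
\end{lemma}
\begin{proof}
Call a point {\em deep} if it lies on thick lines of two different blocks. Let $\ell$ be a line of a block $B$ with $\ell\cap X_0=\emptyset$. Some point $y$ is far from $B$; let it be special to $b\in\ell$, with centre $f$. Then $f\notin B$, so $b$ is a branch point. So is $f$, since its neighbours $b$ and $y$ do not commute. Thus $b$ lies on a thick line outside $B$. Repeating the argument with a point opposite to $b$ gives a second branch point on $\ell$. Hence $\ell$ is thick and $b$ is deep.

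It remains to show that the neighbours of a deep point $a$ are deep. Let $\{a,b,c\}\subseteq B$ and $\{a,x,x'\}\subseteq B'$ be thick lines, with $B\ne B'$. The involution of a point of $N_{B'}(x')$ interchanges $a$ and $x$, so $x\in N_B(a)$ is deep. All points of $N_B(a)$ are opposite to any point of $N_B(b)$, so they lie in one $G$-orbit and are all deep. The same holds for $N_{B'}(a)$, and these two sets contain all neighbours of $a$.
\end{proof}

\subsection{Hexagonal components}

\begin{lemma}\label{lem:hurwitz}
Let $\HH$ be a generalised hexagon which is a reflection system, and in which points at distance $2$ are special and points at distance $3$ are opposite. Then each $\tau_a$ is determined by the points and lines of $\HH$, and $\HH$ is isomorphic to $\HH_1$, $\HH_2$ or $\HH_8$.
\end{lemma}
\begin{proof}
The action of $\tau_a$ on the points at distance at most $2$ from $a$ is prescribed by the geometry. Every other point is the unique common neighbour of two points at distance $2$ from $a$. This proves the first claim.

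By Example~\ref{ex:hex}, $\HH$ is a Fischer complex, and all its lines are thick. Fix a line $B=\{e,f,g\}$. For $p\in B$, let $V_p$ be the real vector space spanned by $N_B(p)$, subject to the relations $x\wedge p=-x$. Give it the inner product for which points on different lines through $p$ are orthonormal.

By Lemma~\ref{lem:thick}(i), for $x\in N_B(e)$ the map $\tau_x$ induces an orthogonal involution $T_x$ of $V_f\oplus V_g$. It interchanges the two summands, and $T_{x\wedge e}=-T_x$. So $x\mapsto T_x$ extends linearly to $V_e$. If $x,x'\in N_B(e)$ lie on different lines through $e$, then $\tau_{x'}\tau_x\tau_{x'}=\tau_{x\wedge e}$, so $T_x$ and $T_{x'}$ anticommute. Hence $T_u$ is symmetric and $T_u^2=|u|^2$ for every $u\in V_e$. The bilinear map
\[ V_e\times V_f\to V_g,\qquad u*v=T_u(v), \]
therefore satisfies $|u*v|=|u|\,|v|$.

Fix $x\in N_B(e)$ and $y\in N_B(f)$. The maps $u\mapsto u*y$ and $v\mapsto x*v$ are induced by $\tau_y$ and $\tau_x$, so they are bijective isometries onto $V_g$. The rule $(u*y)(x*v)=u*v$ now makes $V_g$ a real composition algebra with identity $x*y$. By Hurwitz's theorem, which needs no assumption of finite dimension \cite[II.2.6.2]{mcc}, the three spaces have a common dimension $t\in\{1,2,4,8\}$. Since $\HH$ is connected, it is a finite generalised hexagon of order $(2,t)$.

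The theorem of Feit and Higman \cite{fh} requires $2t$ to be a square if $t>1$, so $t\ne4$. For $t=1$, the hexagon is the flag geometry of the Fano plane, which is $\HH_1$. By Cohen and Tits \cite{ct}, there is one hexagon of order $(2,8)$, and there are two of order $(2,2)$, each with point-transitive automorphism group $G_2(2)$. If $t=2$, then by the first claim and \eqref{eq:inj} the $\tau_a$ form a conjugacy class of $63$ involutions in $G_2(2)$. The long root involutions form the only such class \cite{atlas}. Distinct points are collinear exactly when their involutions commute, so $\HH\cong\HH_2$.
\end{proof}

Let $Z$ be a hexagonal component. Call two points of $Z$ {\em twins} if they are distinct noncollinear points of one block, and let $\approx$ be the equivalence relation generated by twins. This is modelled on the reduction of $3$-transposition groups by their invariant equivalence relations \cite{fischer,ch}. Let $\bar Z$ be the set of classes, with the images of the lines of $Z$ as its lines.

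\begin{theorem}\label{thm:quot}
The geometry $\bar Z$ is isomorphic to $\HH_1$, $\HH_2$ or $\HH_8$. The group $G(Z)$ induces $L_3(2)$, $U_3(3)$ or $\TD$ on it, and the kernel is a locally finite $2$-group. If the kernel is trivial, then $Z=\bar Z$.
\end{theorem}
\begin{proof}
{\em Step 1: blocks.} If $y$ is far from a block $B$, then the points of $B$ special to $y$ meet each line exactly once. In a dual affine plane, the sets with this property are the three pairs of noncollinear points. By Lemma~\ref{lem:fs}(ii), twins therefore have the same opposite points, and so do equivalent points.

For each $a\in B$, Lemma~\ref{lem:thick}, applied to a line through $a$ in another block, gives a point $y$ that is far from $B$ and special to $a$. The points of $B$ special to $y$ are then exactly $a$ and its twins. It follows that collinear points are inequivalent, that $B$ meets exactly three classes, and that each line of $B$ meets all three.

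{\em Step 2: if $e\approx e'$ and $f\sim e$, then there is $f'\approx f$ with $f'\sim e'$.} We may assume that $e,e'$ are twins in a block $B_1$. If $f\in B_1$, take $f'=f$. Otherwise let $B$ be the block containing $e$ and $f$, choose $y\in N_B(f)$, and let $B_2$ be the block containing $f$ and $y$. The point $y$ is far from $B_1$, so it does not commute with $e'$. The point $f$ has gate $e$ in $B_1$, so it is orthogonal to $e'$. Hence $e'$ has a gate $f'$ in $B_2$, and $f'$ is a twin of $f$.

{\em Step 3: the three relations depend only on the classes.} For opposite points this is Step~1. We claim that $a$ is special to $b$ if and only if $a$ is opposite to a neighbour of $b$ but not to $b$ itself. If $a,b$ are special with centre $c$, then Lemma~\ref{lem:thick}, applied to the line through $c$ and $b$, gives such a neighbour. Conversely, if $a$ is opposite to a neighbour of $b$, then $a$ is far from a block through $b$. This proves the claim. By Step~2, being special depends only on the classes, and hence so does commuting. In particular, equivalent points commute.

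{\em Step 4: $\bar Z$ is a hexagon.} Let $\{e,f,g\}$ be a line and $e'\approx e$. By Step~2, $e'$ has neighbours $f'\approx f$ and $g'\approx g$. They commute, so they lie in one block through $e'$. Thus every line of $\bar Z$ through the class of $e'$ is the image of a block through $e'$. Neighbours of $e'$ in different blocks are special, so the images of different blocks through $e'$ share only one point. Hence $\bar Z$ is a connected partial triple system with at least two lines through each point.

Consider a path in $\bar Z$ whose consecutive steps use different lines. It lifts to a path in $Z$ whose consecutive steps use different blocks. Its ends are special if it has length $2$, and opposite if it has length $3$, by Lemmas~\ref{lem:basic}(i) and~\ref{lem:thick}(i). Therefore $\bar Z$ has no triangles, quadrangles or pentagons. Every line through a point opposite to $\bar x$ contains a point special to $\bar x$, which is at distance $2$ from $\bar x$. So $\bar Z$ has diameter $3$, and every line has a point at distance at most $2$ from $\bar x$. Thus $\bar Z$ is a generalised hexagon.

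Each $\tau_x$ induces an automorphism of $\bar Z$. As in the first paragraph of the proof of Lemma~\ref{lem:hurwitz}, this automorphism depends only on $\bar x$. So $\bar Z$ inherits the structure of a reflection system, and Lemma~\ref{lem:hurwitz} identifies both $\bar Z$ and the induced group $\bar G$.

{\em Step 5: the kernel.} For a class $p$, the group $E_p=\la\tau_x\tau_y\mid x,y\in p\ra$ is an elementary abelian $2$-group acting trivially on $\bar Z$. So the finitely many groups $E_p$ normalise each other, and their product $K$ is a locally finite normal $2$-subgroup of $G(Z)$.

The image of $\tau_x$ in $G(Z)/K$ depends only on $\bar x$, so $G(Z)/K$ is a central extension of $\bar G$. It is perfect, because its generators are conjugate and satisfy the relations of Lemma~\ref{lem:basic}(iii). The Schur multipliers of the three groups have orders $2$, $1$ and $1$ \cite{atlas}. Hence $K$ has index at most $2$ in the kernel. If $K=1$, then equivalent points have the same involution, and they are equal by \eqref{eq:inj}.
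\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:class}
Let $X$ be a Fischer complex and $G=G(X)$. Then $G$ is locally finite, and $G/O_2(G)$ is a direct product of a $3$-transposition group and copies of $L_3(2)$, $U_3(3)$ and $\TD$. If $O_2(G)=1$, then $M(X)$ is a direct sum of Matsuo algebras with parameter $\al$ or $\bt$ and copies of $M(\HH_1)$, $M(\HH_2)$ and $M(\HH_8)$.
\end{theorem}
\begin{proof}
Let $Y$ be the complement of the hexagonal components, so that $X_0\subseteq Y$. By Lemma~\ref{lem:basic}(iv), $G$ is the direct product of $G(Y)$ and the groups $G(Z)$ of the hexagonal components. The latter are described by Theorem~\ref{thm:quot}.

Consider the normal subgroup $D=\la\tau_a\mid a\in X_0\ra$ of $G(Y)$. For $a\in X_0$, the involution $\tau_a$ stabilises every block, so it fixes every branch point. It also fixes every isolated point. On each block it induces $1$ or $\sigma_e$, where $e$ is a branch point. If two of these involutions induce $\sigma_e$ and $\sigma_f$ on a block, then $\sigma_e$ fixes $f$, so $\sigma_e$ and $\sigma_f$ commute. Hence $D$ is an elementary abelian $2$-group.

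Let $x,y\in Y\setminus X_0$. If they commute or are opposite, then $\tau_x\tau_y$ has order at most $3$. Suppose that they are special, with centre $e$. The line $\{e,x,x^y\}$ meets $X_0$ by Lemma~\ref{lem:deep}, so $e\in X_0$. Its block is narrow, because $x\notin X_0$. By Lemma~\ref{lem:basic}(iii),
\[ (\tau_x\tau_y)^2=\tau_x\tau_{x^y}=\tau_e\in D. \]
Thus $G(Y)/D$ is a $3$-transposition group, possibly trivial. It is locally finite by \cite{ch}, and its quotients are again $3$-transposition groups. This proves the statements on $G$.

Now let $O_2(G)=1$. Then each hexagonal component is one of the $\HH_t$. Also $D=1$, so the points of $X_0$ commute with all points. A block $B\subseteq Y$ meets $X_0$ by Lemma~\ref{lem:deep}, so no point is far from it, and $B\subseteq X_0$. Then every point commutes with all of $B$, so every point outside $B$ is orthogonal to $B$. Hence $B$ spans a direct summand $M_\al(B)$. The remaining points are isolated, and they span a Matsuo algebra with parameter $\bt$.
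\end{proof}

\begin{theorem}\label{thm:fd}
A finitely generated locally spanned algebra is finite-dimensional.
\end{theorem}
\begin{proof}
Let $(A,X)$ be such an algebra. It is generated by a finite set $S\subseteq X$. We may replace $X$ by the closure of $S$ under the operations $b^a$ and $a\wedge b$, and it suffices to show that this Fischer complex is finite. All inductions below are on the number of operations needed to obtain a point from $S$.

For every line $\{a,b,c\}$, the product $\tau_a\tau_b\tau_c$ stabilises all blocks: either the line lies in a narrow block and the product is trivial, or the line lies in $X_0$. By induction, $G$ induces the same permutations of the blocks as $\la\tau_s\mid s\in S\ra$, which is finite by Theorem~\ref{thm:class}.

Let $\mathcal F$ be the set of blocks containing a point that is not a branch point. If $a\wedge b$ is not a branch point, then one of $a,b$ is not, by Lemma~\ref{lem:thick}(ii). By induction, each member of $\mathcal F$ is a $G$-image of the unique block through some non-branch point of $S$. So $\mathcal F$ is finite.

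Let $B\in\mathcal F$ be a block that is not narrow. Blocks outside $\mathcal F$ have only thick lines, so they do not meet $B$, by Lemma~\ref{lem:thick}(ii). Thus $B$ has finitely many branch points. Each $\tau_x$ induces on $B$ either $1$ or $\sigma_e$ for a branch point $e$. By induction, the Fischer space $B$ is generated by its branch points and $S\cap B$, so it is finite. Add the points of all these blocks to $S$.

Every other block is narrow or has only thick lines. So it contains no affine plane, by Lemmas~\ref{lem:basic}(iii) and~\ref{lem:thick}(iii), and $\tau_{a\wedge b}=\tau_a\tau_b$ holds on its lines. Now $G=\la\tau_s\mid s\in S\ra$ by induction, so $G$ is finite. By \eqref{eq:inj}, the set $X\setminus X_0$ is finite.

Each line of a narrow block has two points in $X\setminus X_0$, so the narrow blocks contain finitely many points altogether. Every point of a block outside $\mathcal F$ also lies in a narrow block, by Lemma~\ref{lem:thick}(ii). Finally, the isolated points are $G$-images of points of $S$. Hence $X$ is finite.
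\end{proof}

\end{document}
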